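\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}

\title{The volume of the space of holomorphic maps\\
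from a Riemann surface to $\CP^k$ in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree $d$ holomorphic maps from a compact Riemann surface $\Sigma$ of
genus $g$ to $\CP^k$ form a variety $\h_{d,k}(\Sigma)$, the moduli space of
$\CP^k$ lumps. For $d\geq 2g$ its $L^2$ volume is given by a formula of
Baptista. In this paper the volume is studied for all $d$, $k$ and $\Sigma$,
including the low degrees in which $\h_{d,k}(\Sigma)$ has components of several
dimensions. The normalized volumes of the components are shown to be integers
whose sum is at most Baptista's value $(k+1)^g$, with equality precisely from a
threshold degree onwards. The least and greatest thresholds are found for every
$g$ and $k$. The volumes are computed explicitly, in all degrees, for a general
surface of any given gonality and for every hyperelliptic surface. Finally, for
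$k\geq2$ and $d$ above the threshold, or $d\geq 2g$, every K\"ahler metric on
$\h_{d,k}(\Sigma)$ is shown to have finite volume, with no symmetry assumed, and
the $L^2$ metric is shown to have the largest volume in its cohomology class.
\end{abstract}

\section{Introduction}
\label{intro}

Fix a compact Riemann surface $\Sigma$ of genus $g$, with any Riemannian metric
in its conformal class, and give $\CP^k$ the Fubini-Study metric of holomorphic
sectional curvature $c_2$. The holomorphic maps $\Sigma\ra\CP^k$ of degree
$d\geq1$ form a quasi-projective variety $\h_{d,k}=\h_{d,k}(\Sigma)$, whose
points are the static $d$-lump solutions of the $\CP^k$ model. The kinetic
energy of the model induces on it the $L^2$ metric
$$
\gamma_{L^2}(\dot\phi,\dot\phi)=\int_\Sigma\|\dot\phi\|^2 .
$$
In the geodesic approximation this metric governs the motion of slow lumps, and
its total volume determines their classical partition function \cite{mansut}.

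Throughout, we write
$$
n=k+1,\qquad \chi=d+1-g,\qquad N_d=n\chi+g-1,\qquad
v=\frac{4\pi}{c_2}\Vol(\Sigma).
$$
Baptista \cite{bap2} conjectured that, for $d\geq 2g$,
\begin{equation}\label{bap}
\Vol(\h_{d,k})=(k+1)^g\,\frac{v^{N_d}}{N_d!}.
\end{equation}
For degree one maps on the round sphere this was established by Baptista
\cite{bap1} when $k=1$ and by Speight \cite{spe} when $k\geq2$. Speight also
showed that, for $k\geq 2$, every K\"ahler metric on $\h_{1,k}(S^2)$ invariant
under $U(k+1)\times U(2)$ has finite volume. Liu \cite{liu} later gave a proof of
the conjecture by passing to the strong coupling limit in Baptista's formula for
the volume of a vortex moduli space. That formula requires $d>2g-2$, so that the
vortex moduli space is a projective bundle over the Jacobian.

In this paper we remove the restriction on the degree from the volume problem,
and the symmetry assumption from Speight's finiteness theorem. When
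$d\leq 2g-2$, the space $\h_{d,k}$ depends delicately on the complex structure of
$\Sigma$. It may be singular, and may have components of different dimensions.
For a locally closed subvariety $Z\subset\h_{d,k}$ of pure complex dimension $m$,
let $\Vol(Z)$ be the $L^2$ volume of its smooth part, and define the
{\em normalized volume} $\nu(Z)$ by
$$
\Vol(Z)=\nu(Z)\,\frac{v^m}{m!}.
$$
Let $\nu_{d,k}(\Sigma)$ be the sum of $\nu(Z)$ over all irreducible components of
$\h_{d,k}$, taken without multiplicity. Recall that $\Sigma$, with canonical
bundle $K$, is {\em Petri general} if
$H^0(L)\otimes H^0(KL^{-1})\ra H^0(K)$ is injective for every line bundle $L$. A
general surface of genus $g$ has this property \cite{gie}.

\begin{thm}\label{A}
Let $\Sigma$ be any compact Riemann surface and let $d,k\geq1$.

{\rm (i)} For each irreducible component $Z$ of $\h_{d,k}$, $\nu(Z)$ is a positive
integer. It is the number of maps in $Z$ which send $\dim Z$ general points of
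$\Sigma$ into as many general hyperplanes.

{\rm (ii)} There is an integer $d_0=d_0(\Sigma,k)\geq 1$ such that
$\nu_{d,k}(\Sigma)<(k+1)^g$ for $d<d_0$, while for $d\geq d_0$ the space
$\h_{d,k}$ has pure dimension $N_d$ and {\rm (\ref{bap})} holds.

{\rm (iii)} If $k=1$ or $g\leq2$, then $d_0=g+1$. In all other cases
\begin{equation}\label{range}
\min(2g-1,\ g+k-1)\ \leq\ d_0\ \leq\
2g-1-\left\lfloor\frac{g}{k+1}\right\rfloor
-\left\lfloor\frac{g-2}{k+1}\right\rfloor .
\end{equation}
Every Petri general surface attains the lower bound, and every hyperelliptic
surface attains the upper bound.
\end{thm}

So Baptista's formula remains valid down to degree roughly $2gk/(k+1)$ on every
surface, and fails in every degree below the threshold. The next two results say
what replaces it. Each computes the volumes of all the strata of a finite
stratification of $\h_{d,k}$. For $1\leq r\leq k$, let $\h^r_{d,k}$ be the set of
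maps whose image spans an $r$-plane, and put $\rho=g-(r+1)(g-d+r)$.

\begin{thm}\label{B}
Let $\Sigma$ be Petri general. If $\rho<0$ then $\h^r_{d,k}$ is empty. Otherwise
it has pure dimension $\rho+(r+1)n-1$, and
\begin{equation}\label{petri}
\nu(\h^r_{d,k})=\sum_\lambda s_\lambda(1^n)\,f^\mu,\qquad
\mu_i=\lambda_i+g-d+r .
\end{equation}
Here $\lambda=(\lambda_0\geq\cdots\geq\lambda_r\geq0)$ runs over partitions of
$\rho$, $s_\lambda(1^n)$ is the Schur polynomial in $n$ variables evaluated at
$(1,\ldots,1)$, and $f^\mu$ is the number of standard Young tableaux of shape
$\mu$, or zero if $\mu_r<0$. In particular, $\nu(\h^k_{d,k})$ is the number of
words of length $g$ in the letters $0,\ldots,k$ which contain at least $g+k-d$
disjoint subsequences equal to $(k,k-1,\ldots,0)$.
\end{thm}

Now suppose that $\Sigma$ is presented as a branched cover
$\pi:\Sigma\ra\CP^1$ of degree $p\geq2$. We call $\pi$ {\em versal} if the
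natural map $H^1(\Sigma,\OO)\ra H^1(\CP^1,\End\pi_*L)$ is onto for every line
bundle $L$. Equivalently, the subscheme of $\Pic(\Sigma)$ on which $\pi_*L$ is
isomorphic to a given bundle $E$ is always empty or smooth of codimension
$h^1(\End E)$. By a theorem of Larson \cite{lar}, a general cover of any given
degree and genus is versal. We shall see that every double cover is too.

The $n$ homogeneous coordinates of a map $\phi$ generate a subsheaf of
$\pi_*\phi^*\OO(1)$. Let $\h^{q,\ell}_{d,k}$ be the set of maps for which this
subsheaf has rank $q$ and degree $\ell$. Geometrically, the image of a general
fibre of $\pi$ spans a $(q-1)$-plane, and these planes define a map of degree
$\ell$ from $\CP^1$ to a Grassmannian. Necessarily
\begin{equation}\label{ql}
1\leq q\leq\min(p,n),\qquad \ell\geq0,\qquad \ell=0\ \text{ if }\ q=n .
\end{equation}
The maps with $q=1$ are those which factor through $\pi$. They exist only if
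$d=p\ell$, and then $\nu(\h^{1,\ell}_{d,k})=1$.

\begin{thm}\label{C}
Let $\pi$ be versal, and let $q\geq2$ and $\ell$ satisfy {\rm (\ref{ql})}. Then
$\h^{q,\ell}_{d,k}$ is empty or of pure dimension
$m_{q,\ell}=g-1+q(n+\chi-q)+(n-p)\ell$, and in either case
\begin{equation}\label{gonal}
\nu(\h^{q,\ell}_{d,k})=\frac{1}{q!^2}\sum_{a,b}\Res
\frac{\Delta(x)^2\,\Delta(y)^2\,(y_1^{-1}+\cdots+y_q^{-1})^g}
{\prod_i x_i^{n(a_i+1)}\prod_j y_j^{\chi-pb_j}
\prod_{i,j}(1-x_i-y_j)^{b_j-a_i+1}} .
\end{equation}
The sum is over $a,b\in\Z^q$ with $\sum a_i=\sum b_j=\ell$, and
$\Delta(x)=\prod_{i<j}(x_i-x_j)$. Powers of $1-x_i-y_j$ are expanded as power
series, and $\Res$ extracts the coefficient of $\prod_i(x_iy_i)^{-1}$.
\end{thm}

The sum is finite, since a term vanishes unless all $a_i\geq0$ and all
$pb_j\leq d$. For surfaces covered by neither theorem we have no closed formula
below the threshold, but the volume of each component is still given by the
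intersection number (\ref{key}) below. Our last result concerns arbitrary
K\"ahler metrics. At singular points such a metric is understood, as usual, to be
induced by a local embedding in a K\"ahler manifold.

\begin{thm}\label{D}
Let $k\geq2$ and let $Z$ be an irreducible component of $\h_{d,k}$, of dimension
$m$. Suppose that $d\geq2g$, or that $d>d_0$, or that $\Sigma$ is Petri general
and some map in $Z$ has image not contained in a line. Then the maps in $Z$ which
send $m-1$ general points into general hyperplanes form a compact curve $C$, and
every K\"ahler metric $\gamma$ on $Z$ satisfies
\begin{equation}\label{max}
\Vol(Z,\gamma)\leq\frac{\nu(Z)}{m!}
\left(\frac{\Area(C,\gamma)}{\nu(Z)}\right)^m<\infty .
\end{equation}
The first inequality is an equality for $\gamma=\gamma_{L^2}$.
\end{thm}

Theorem \ref{A}(i) links the volume to a well studied kind of enumerative
problem. The number $(k+1)^g$ was obtained as an intersection number by Bertram,
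Daskalopoulos and Wentworth \cite{bdw}. Counts of nondegenerate maps from a
{\em general} curve subject to incidence conditions have been made by Cela,
Pandharipande and Schmitt \cite{cps}, Farkas and Lian \cite{farlia} and Lian
\cite{lia}. In particular, the integers $\nu(\h^k_{d,k})$ of Theorem \ref{B}
occur as curve counts in \cite{cps,farlia} for $k=1$ and in \cite{lia} for $k=2$,
and Schubert calculus expressions of the same form appear in \cite{farlia,lia}
for all $k$. The translation of such expressions into words is due to Gillespie
and Reimer-Berg \cite{gilrei}, and the condition on disjoint subsequences is one
of those found by Lian and Solotko \cite{liasol}. What Theorem \ref{B} adds is
that these numbers, and their analogues for degenerate maps, are $L^2$ volumes.
The good behaviour of Quot schemes on an arbitrary curve in sufficiently large
degree is known from \cite{bdw,poprot}. Our proofs make no use of vortices or of
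\cite{liu}.

The paper is arranged as follows. In section \ref{metric} we express the $L^2$
volume of any subvariety of $\h_{d,k}$ as an intersection number. In section
\ref{volume} we compare these numbers in consecutive degrees and prove Theorem
\ref{A}. Sections \ref{general} and \ref{covers} contain the explicit
calculations, and section \ref{other} deals with arbitrary K\"ahler metrics.

\section{The metric}
\label{metric}

For $d\geq0$, let $Q_d$ be the projective scheme of isomorphism classes of pairs
$(L,s)$, where $L$ is a line bundle of degree $d$ and
$s=(s_0,\ldots,s_k)\in H^0(L)^n$ is nonzero. This is the Quot scheme of
subsheaves $L^{-1}\subset\OO^n$ \cite{bdw}. A {\em base point} of a pair is a
common zero of the $s_j$, and $\h_{d,k}$ is the open set of pairs with no base
point. Let $\LL$ be the universal line bundle on $Q_d\times\Sigma$ and $\LL_x$
its restriction to $Q_d\times\{x\}$. The cohomology class $\eta=c_1(\LL_x)$ does
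not depend on $x$. For an irreducible closed subvariety $X\subset Q_d$ we set
$$
\deg X=\int_X\eta^{\dim X}.
$$
We will show that $\nu(Z)=\deg\bar Z$ for every irreducible locally closed
$Z\subset\h_{d,k}$, where $\bar Z$ is the closure in $Q_d$. The argument needs
no information about the behaviour of the metric near $\bar Z\setminus Z$.

Let $P=\Sigma\times(\CP^k)^*$ be the space of pairs $(x,H)$ consisting of a point
and a hyperplane. Applying a linear equation of $H$ to $s(x)$ gives a section of
$\LL_x$. Its zero scheme $D_{x,H}$ meets $\h_{d,k}$ in the set of maps with
$\phi(x)\in H$. For a fixed pair $(L,s)$, the points $(x,H)$ with
$(L,s)\in D_{x,H}$ form a hypersurface in $P$, because $s\neq0$. Counting the
dimension of the incidence variety in $X\times P^j$, we find that for any closed
$X\subset Q_d$ and a general point of $P^j$,
\begin{equation}\label{move}
\dim(X\cap D_{x_1,H_1}\cap\cdots\cap D_{x_j,H_j})\leq\dim X-j,
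\end{equation}
the intersection being empty if the right hand side is negative. Further, if $U$
is a smooth variety mapping to $\h_{d,k}$, the incidence variety in $U\times P^j$
is smooth, being a bundle over $U\times\Sigma^j$. By generic smoothness, $j$
general divisors $D_{x,H}$ therefore meet transversally on $U$.

Next we note that
\begin{equation}\label{pos}
\deg X>0\qquad\text{for every irreducible closed }X\subset Q_d .
\end{equation}
Indeed, the hypersurface of $P$ attached to $(L,s)$ determines the set of base
points and the map $[s]$, so it determines $(L,s)$ up to finitely many choices.
If $\dim X>0$, some $D_{x,H}$ must therefore meet $X$ without containing it. It
cuts out a nonzero effective divisor on $X$ of degree $\deg X$, and (\ref{pos})
follows by induction on the dimension.

Now let $Z\subset\h_{d,k}$ be irreducible of dimension $m$, with smooth part $U$.
Let $\omega_0$ be the Fubini-Study form scaled so that a line has area $1$, and
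let $\ev_x(\phi)=\phi(x)$. By definition, the K\"ahler form of $\gamma_{L^2}$ on
$U$ is
$$
\omega_{L^2}=\frac{4\pi}{c_2}\int_{x\in\Sigma}\ev_x^*\omega_0 .
$$
A product of $m$ semipositive $(1,1)$-forms is nonnegative, so Tonelli's theorem
gives
\begin{equation}\label{tonelli}
\int_U\omega_{L^2}^m=\left(\frac{4\pi}{c_2}\right)^m\int_{\Sigma^m}
\left(\int_U\ev_{x_1}^*\omega_0\wedge\cdots\wedge\ev_{x_m}^*\omega_0\right).
\end{equation}
The inner integral is the mean, over hyperplanes $H_1,\ldots,H_m$, of the number
of $\phi\in U$ with $\phi(x_i)\in H_i$ for all $i$. This is Crofton's formula. To
see it, pull back the invariant probability form of $((\CP^k)^*)^m$ to the
manifold $\{(\phi,H_1,\ldots,H_m):\phi(x_i)\in H_i\}$. Its total integral is the
mean in question, by the area formula. Its integral along the fibres of the
projection to $U$ is $\bigwedge_i\ev_{x_i}^*\omega_0$, because the corresponding
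fibre integral for $\{(y,H):y\in H\}\ra\CP^k$ is an invariant $2$-form with
integral $1$ over a line.

By (\ref{move}), $m$ general divisors $D_{x_i,H_i}$ have no common point on
$\bar Z\setminus U$. They meet transversally on $U$, so they do so in exactly
$\deg\bar Z$ points. This holds off a set of measure zero in $P^m$, and the right
hand side of (\ref{tonelli}) is therefore $v^m\deg\bar Z$. Hence
\begin{equation}\label{key}
\nu(Z)=\deg\bar Z=\int_{\bar Z}\eta^m .
\end{equation}
Together with (\ref{pos}), this proves Theorem \ref{A}(i). The interchange of
integrals in (\ref{tonelli}) extends the one used in \cite{spe} to find the area
of certain curves in $\h_{d,k}$.

\section{The volume of $\h_{d,k}$}
\label{volume}

In this section we prove the rest of Theorem \ref{A}. We begin with some standard
properties of $Q_d$. Choose a Poincar\'e bundle $\mathcal{P}$ on
$\Pic^d\times\Sigma$ which is trivial on one slice $\Pic^d\times\{x\}$. Its
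derived direct image $\EE_d$ on $\Pic^d$ has
\begin{equation}\label{picard}
\rk\EE_d=\chi,\qquad c(\EE_d)=e^{-\theta},\qquad\int_{\Pic^d}\theta^g=g!,
\end{equation}
where $\theta$ is the theta class \cite{acgh}. We write $\PP(W)$ for the bundle of
lines in a vector bundle $W$, so that the powers of its hyperplane class push
forward to the terms of $c(W)^{-1}$. For $d\geq2g-1$, $\EE_d$ is a vector bundle
and $Q_d=\PP(\EE_d^{\oplus n})$, with hyperplane class $\eta$. In this case $Q_d$
is smooth and irreducible of dimension $N_d$, and
$\deg Q_d=\int e^{n\theta}=n^g$.

Adding a base point at $x$ identifies $Q_{d-1}$ with the zero scheme of
$s(x)\in H^0(Q_d,\LL_x)^n$, and this embedding preserves $\eta$. By adding many
distinct points we realize any $Q_d$ as the zero scheme of $nt$ sections of line
bundles of class $\eta$ on a smooth $Q_{d+t}$. Consequently every component of
$Q_d$ has dimension at least $N_d$, and
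\begin{equation}\label{virtual}
\dim Q_d=N_d\quad\Longrightarrow\quad
\sum_X{\rm mult}_X(Q_d)\deg X=n^g,
\end{equation}
the sum being over irreducible components. Also, $Q_d\setminus\h_{d,k}$ is the
image of $\Sigma\times Q_{d-1}$, so
\begin{equation}\label{boundary}
\dim(Q_d\setminus\h_{d,k})\leq\dim Q_{d-1}+1 .
\end{equation}
Finally, the tangent space to $Q_d$ at $(L,s)$ is an extension of the kernel of
$s:H^1(\OO)\ra H^1(L)^n$ by $H^0(L)^n/\C s$. By Serre duality, $Q_d$ is smooth of
dimension $N_d$ at $(L,s)$ whenever the map
\begin{equation}\label{mult}
H^0(KL^{-1})^n\ra H^0(K),\qquad(t_0,\ldots,t_k)\mapsto\sum_jt_js_j
\end{equation}
is injective.

For a closed subset $X\subset Q_d$, let $\delta(X)$ be the sum of the degrees of
its irreducible components, whatever their dimensions. Then
\begin{equation}\label{bezout}
\delta(X\cap D_{x,H})\leq\delta(X),
\end{equation}
since each component of $X$ either lies in $D_{x,H}$, or is a point which is
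discarded, or is cut in an effective divisor of the same degree. This is the
usual argument for the refined B\'ezout inequality \cite{ful}. Applying it $n$
times gives $\delta(Q_{d-1})\leq\delta(Q_d)$. The closures of the components of
$\h_{d,k}$ are among the components of $Q_d$, so by (\ref{key}) and (\ref{pos}),
\begin{equation}\label{chain}
\nu_{d,k}(\Sigma)\leq\delta(Q_d)\leq\delta(Q_{d+1})\leq\cdots\leq n^g .
\end{equation}

To analyze the case of equality we use the action of $GL(n,\C)$. We claim that
{\em if $Q_d$ has pure dimension $N_d$ and $\delta(Q_{d-1})=\delta(Q_d)$, then
$Q_{d-1}$ has pure dimension $N_{d-1}$.} Choose $x$ so that $s(x)$ vanishes
identically on no component of $Q_d$. Let $X$ be a component, put $m=N_d$, and
let $B=X\cap\{s(x)=0\}$. We have $\delta(B)\leq\deg X$ by (\ref{bezout}), and the
sets $B$ cover $Q_{d-1}$. The hypothesis therefore forces $\delta(B)=\deg X$ for
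every $X$. Let $B^+$ be the union of the components of $B$ of dimension greater
than $m-n$. We must show that $B^+$ is empty.

Let $\tilde X\subset X\times\CP^k$ be the closure of the graph of
$(L,s)\mapsto[s(x)]$. This is the blow-up of $X$ along the zero scheme of $s(x)$,
so the preimage $\Xi$ of $B$ has pure dimension $m-1$ and maps onto $B$. The
connected group $GL(n,\C)$ preserves $X$, $\tilde X$ and each component of $\Xi$,
and acts transitively on $\CP^k$. So $\tilde X$ and each component of $\Xi$ map
onto $\CP^k$, with fibres of pure dimension $m-k$ and $m-n$ respectively. Regard
the fibre $F$ of $\tilde X$ over $[1,0,\ldots,0]$ as a subset of $X$. Then $F$ has
pure dimension $m-k$, the set $F\cap B=F\cap\{s_0(x)=0\}$ has pure dimension
$m-n$, and every component of $B$ contains a component of $F\cap B$.

The set $X\cap\{s_1(x)=\cdots=s_k(x)=0\}$ equals $F\cup B$, and all its
components have dimension at least $m-k$. They are therefore the components of
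$F$ together with those of $B^+$, and these are distinct because
$\dim(F\cap B)\leq m-n$. It follows from this and (\ref{bezout}) that
$$
\delta(F)+\delta(B^+)\leq\deg X,\qquad B=(F\cap B)\cup B^+ .
$$
If $B^+$ were nonempty, it would contain a component of $F\cap B$, and (\ref{pos})
would give
$$
\delta(B)<\delta(F\cap B)+\delta(B^+)\leq\delta(F)+\delta(B^+)\leq\deg X .
$$
This contradiction proves the claim.

Call $d\geq1$ {\em good} if $\nu_{d,k}(\Sigma)=n^g$. Then equality holds
throughout (\ref{chain}), and the claim shows, by descending induction, that
$Q_{d'}$ has pure dimension $N_{d'}$ for all $d'\geq d$. In view of
(\ref{virtual}) and (\ref{pos}), we conclude that {\em $d$ is good if and only if
$Q_d$ has dimension $N_d$, is generically reduced, and contains $\h_{d,k}$ as a
dense subset.} If $d$ is good, then $\delta(Q_{d+1})=n^g$, and $\h_{d+1,k}$ is
dense in $Q_{d+1}$ by (\ref{boundary}), since $N_d+1<N_{d+1}$. So $d+1$ is good.
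All large $d$ are good, and Theorem \ref{A}(ii) follows, with $d_0$ the least
good degree.

It remains to locate $d_0$. The pairs whose sections $s_j$ are all proportional
form a copy of ${\rm Sym}^d\Sigma\times\CP^k$ disjoint from $\h_{d,k}$. If $d$ is
good, its dimension $d+k$ must be less than $N_d=d+k\chi$. Hence $d_0\geq g+1$.

Assume, then, that $d\geq g+1$, and put $e=2g-2-d\leq g-3$. The pairs with
$h^1(L)=0$ form a smooth irreducible open subset of $Q_d$ of dimension $N_d$. It
meets $\h_{d,k}$, because a general line bundle of degree at least $g+1$ is base
point free. For $i\geq1$ let $W_i\subset\Pic^d$ be the set where $h^1(L)=i$. If
$W_i$ is nonempty, the part of $Q_d$ over it has dimension $N_d+\epsilon_i$, where
$$
\epsilon_i=\dim W_i+ni-g .
$$
So $d$ is good if all $\epsilon_i<0$, and is not good if some $\epsilon_i>0$. Now
$L\mapsto KL^{-1}$ identifies $W_i$ with the set of bundles of degree $e$ having
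$h^0=i$. Clifford's theorem says that this is empty unless $2(i-1)\leq e$. In that
range, Martens' theorem says that its dimension is at most $e-2(i-1)$, and
equality holds if $i=1$ or $\Sigma$ is hyperelliptic
\cite[Chapters III and IV]{acgh}. Thus
\begin{equation}\label{martens}
i\leq g-\lceil d/2\rceil,\qquad\epsilon_i\leq(k-1)i-(d-g),
\end{equation}
with equality in the second formula in the same cases. If $g\leq2$ there are no
$W_i$, and if $k=1$ all $\epsilon_i$ are negative. In both cases $d_0=g+1$.

Let $k\geq2$ and $g\geq3$. For $d\leq2g-2$ we have $\epsilon_1=g+k-1-d$, which
gives the lower bound in (\ref{range}). The degree $2g-1$ is always good, since
there are then no $W_i$. To see that a Petri general surface attains the lower
bound, we may therefore take $d=g+k-1\leq2g-2$. On such a surface the scheme
$G^r_d$ of linear series of degree $d$ and dimension $r$ is empty if $\rho<0$,
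and is otherwise nonempty and smooth of pure dimension $\rho$
\cite[Chapters IV and V]{acgh}. Hence $\dim W_i\leq g-i(k+i)$ and
$\epsilon_i\leq i(1-i)$, so only $W_1$, of dimension $g-n$, can contribute a
further component. The bundles in $W_1$ with a base point come from
$\Sigma\times G^k_{d-1}$, which has dimension at most $g-2n+1<g-n$. So at a
general point of this component $L$ is base point free and $s$ is a basis of
$H^0(L)$. The map (\ref{mult}) is injective there, since $h^0(KL^{-1})=1$. Hence
$d$ is good.

For the upper bound, write $g=nj+t$ with $0\leq t\leq k$. The right hand side of
(\ref{range}) is
$$
d_1=2g-2j\quad\text{if }t\leq1,\qquad d_1=2g-2j-1\quad\text{if }t\geq2,
$$
and $g+1\leq d_1\leq2g-1$. For $d=d_1$, (\ref{martens}) gives $i\leq j$, and shows
that $\epsilon_i<0$ except possibly when $t=0$ and $i=j$. In that case
$\epsilon_j\leq0$ and $e=2j-2$. By the equality case of Clifford's theorem, $W_j$
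has at most one point $L$. Either $j=1$, $g=n$ and $L=K$, or $\Sigma$ is
hyperelliptic and $L=A^{kj}$, where $A$ is the pullback of $\OO(1)$ by the double
cover $z:\Sigma\ra\CP^1$. Take $s$ to be a basis of $H^0(K)$ in the first case,
and $s=(1,z^j,\ldots,z^{kj})$ in the second. Then $s$ has no base point and
(\ref{mult}) is bijective. So the component over $L$ is generically reduced and
meets $\h_{d,k}$. Hence $d_1$ is good for every $\Sigma$.

Finally, let $\Sigma$ be hyperelliptic and $d=d_1-1$. We show that $d$ is not
good, and may assume $d\geq g+1$. Take $i=g-\lceil d/2\rceil$ in (\ref{martens}).
If $t\geq2$, then $i=j+1$ and $\epsilon_i=k+1-t>0$. If $t=0$, then $i=j$ and
$\epsilon_i=1$. If $t=1$, then $i=j$ and $\epsilon_i=0$, but every $L\in W_j$ has
the form $A^{g-j-1}(x)$, with $x$ a base point. In this last case
$Q_d\setminus\h_{d,k}$ has dimension at least $N_d$. So $d$ is never good, and
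Theorem \ref{A} is proved.

\section{General surfaces}
\label{general}

We now compute the volume of $\h^r_{d,k}$ when $\Sigma$ is Petri general. A map in
$\h^r_{d,k}$ determines a point of $G=G^r_d$, so the stratum is empty if
$\rho<0$. Suppose $\rho\geq0$, and let $\VV$ be the tautological bundle of rank
$r+1$ on $G$, defined using $\mathcal{P}$. The natural morphism
$\PP(\VV^{\oplus n})\ra Q_d$ pulls $\eta$ back to the hyperplane class. The series
with a base point come from $\Sigma\times G^r_{d-1}$, so they have codimension at
least $r$ in $G$. Hence the tuples which span their series and have no base point
form a dense open subset of $\PP(\VV^{\oplus n})$, and this subset maps bijectively
onto $\h^r_{d,k}$. This gives the dimension stated in Theorem \ref{B}. By
(\ref{key}) and the Cauchy identity,
\begin{equation}\label{cauchy}
\nu(\h^r_{d,k})=\int_Gc(\VV)^{-n}
=\sum_\lambda s_\lambda(1^n)\int_Gs_\lambda(\VV^*),
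\end{equation}
where $s_\lambda(\VV^*)$ is the Schur polynomial in the Chern roots of $\VV^*$.

The remaining integrals are those of Harris and Tu \cite{hartu}. For large $t$,
$G$ is the zero scheme of a section of $\VV^*\otimes\EE'$ on the Grassmann bundle
of $(r+1)$-dimensional subspaces of $\EE_{d+t}$, where $\EE'$ has rank $t$ and
trivial Chern classes \cite[Chapters IV and VII]{acgh}. Its class is thus
$c_{r+1}(\VV^*)^t$, and multiplying $s_\lambda(\VV^*)$ by this adds $t$ to each
part of $\lambda$. On the Grassmann bundle of $(r+1)$-dimensional subspaces of
any bundle $W$, the class $s_\alpha(\VV^*)$ pushes forward to the determinant with
entries $c_{\alpha_i-(\rk W-r-1)-i+j}(-W)$ \cite[Chapter 4]{fulpra}. Using
(\ref{picard}), we obtain
$$
\int_Gs_\lambda(\VV^*)=g!\,\det\left(\frac{1}{(\mu_i-i+j)!}\right)_{0\leq i,j\leq r}
=f^\mu .
$$
The last equality is the determinantal formula for the number of standard
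tableaux. If $\mu_r<0$, the last row of the determinant vanishes. This proves
(\ref{petri}).

When $r=k$, the shapes $\lambda$ and $\mu$ differ by columns of height $n$, so
$s_\lambda(1^n)=s_\mu(1^n)$. Then (\ref{petri}) is the sum of $s_\mu(1^n)f^\mu$
over partitions $\mu=(\mu_0,\ldots,\mu_k)$ of $g$ with $\mu_k\geq g+k-d$. By the
Robinson-Schensted correspondence, $s_\mu(1^n)f^\mu$ counts the words of length
$g$ in $n$ letters which have shape $\mu$. Greene's theorem \cite{gre} says that
the greatest total length of $c$ disjoint strictly decreasing subsequences of such
a word is the number of boxes in the first $c$ columns of $\mu$. This equals $cn$
exactly when $\mu_k\geq c$, which completes the proof of Theorem \ref{B}.

The strata whose closures make up the components of $\h_{d,k}$ are those with
$r\geq\min(k,d-g)$. Indeed, $\h^k_{d,k}$ is open. If $r\geq d-g$, a general series
in $G$ is complete, and the maps with $h^0(L)=r+1$ which span an $r$-plane form an
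open subset of $\h_{d,k}$. The remaining strata have dimension
$N_d-(k-r)(d-g-r)<N_d$.

For example, let $\Sigma$ be a smooth plane quartic, $d=4$ and $k\geq2$. There are
two components. One consists of four-fold covers of lines, and has dimension
$2n+2$ and $\nu=n^3-\binom n3$. The other contains the canonical embeddings, and
has dimension $3n-1$ and $\nu=1$. For $k=2$ both have dimension $8$, and
$26+1=3^3$, so (\ref{bap}) holds although neither component satisfies it alone.
For $k=3$ the dimensions differ, and $60+1<4^3$.

\section{Surfaces of fixed gonality}
\label{covers}

In this section we prove Theorem \ref{C}. We construct a compactification of
$\h^{q,\ell}_{d,k}$ from two Quot schemes on $\CP^1$, and then integrate over each
of them by localization. The case $q=1$ needs no such construction: if $d=p\ell$,
the closure of $\h^{1,\ell}_{d,k}$ is the projective space
$\PP(H^0(\CP^1,\OO(\ell))^n)$, on which $\eta$ is the hyperplane class, so
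$\nu=1$.

Let us first check that a double cover is versal. Put $E=\pi_*L$. The kernel $M$
of the surjection $\pi^*E\ra L$ is a line bundle of degree $d-2g-2$, and there is
an exact sequence
$$
0\ra\OO\ra\pi^*E^*\otimes L\ra M^{-1}L\ra0 .
$$
The last term has degree $2g+2$, so its $H^1$ vanishes. Hence $H^1(\OO)$ maps onto
$H^1(\pi^*E^*\otimes L)=H^1(\End E)$, as required.

For coherent sheaves on $\CP^1$, write
$\ip{F,F'}=\dim\Hom(F,F')-\dim\Ext^1(F,F')$. This is bilinear in their classes,
that is, in rank and degree, and $\ip{F,F}=(\rk F)^2$. We use two standard facts
(see, for example, \cite{ghs}). The stack of coherent sheaves of the class of $F$
is smooth of dimension $-\ip{F,F}$. The stack of exact sequences
$0\ra F'\ra F\ra F''\ra0$ is smooth over the stack of pairs $(F',F'')$, of
relative dimension $-\ip{F'',F'}$. Let $\Bun$ be the stack of vector bundles of
rank $q$ and degree $\ell$, which has dimension $-q^2$.

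Let $R$ be the Quot scheme of subsheaves $S\subset\OO^n$ on $\CP^1$ of rank $q$
and degree $-\ell$. Each $S^*$ is a sum of line bundles of nonnegative degree, so
$R$ is open in the vector bundle with fibre $H^0(S^*)^n$ over an open part of
$\Bun$. Hence $S\mapsto S^*$ is a smooth morphism $R\ra\Bun$. By (\ref{ql}), $n$
general sections generate $S^*$, so the subbundles $S$ are dense in $R$.

Let $R'$ be the relative Quot scheme of pairs $(L,F)$, where $L\in\Pic^d$ and
$F\subset\pi_*L$ has rank $q$ and degree $\ell$. Versality says that
$L\mapsto\pi_*L$ is a smooth morphism from $\Pic^d$ to the stack of bundles of
rank $p$. By base change, $R'$ is smooth over the stack of exact sequences
$0\ra F\ra E\ra E/F\ra0$. So $(L,F)\mapsto F$ is a smooth morphism $R'\ra\Bun$.
Both $R$ and $R'$ are therefore smooth and projective, of the expected dimensions
$$
\dim R=n(\ell+q)-q^2,\qquad\dim R'=g+q\chi-p\ell-q^2,
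$$
though $R'$ may be empty.

Now let $Y\ra R\times R'$ be the scheme whose fibre is the projective space of
$$
\Hom(S^*,F)=H^0(S\otimes F)\subset H^0(\OO^n\otimes\pi_*L)=H^0(L)^n .
$$
The inclusion defines a morphism $Y\ra Q_d$, which pulls $\eta$ back to the
hyperplane class. Write $R\Gamma$ for derived direct image along $\CP^1$, and
represent $R\Gamma(S\otimes F)$ by a complex of vector bundles $V^0\ra V^1$, of
virtual rank $q^2$. Then $Y$ is the zero scheme of a section of $V^1(1)$ on
$\PP(V^0)$, so each of its components has dimension at least
$$
\dim R+\dim R'+q^2-1=m_{q,\ell}.
$$

To bound the dimension from above, consider homomorphisms $\psi:S^*\ra F$ between
objects of $\Bun$, with kernel $J$, image $I$ and cokernel $J'$ of fixed classes.
The classes of $J$ and $J'$ are equal. Such a $\psi$ amounts to an extension of
$I$ by $J$ together with an extension of $J'$ by $I$. These homomorphisms
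therefore form a stack of dimension
$$
-\ip{J,J}-\ip{I,I}-\ip{J',J'}-\ip{I,J}-\ip{J',I}=-q^2-(\rk J)^2 .
$$
Since $R\times R'\ra\Bun\times\Bun$ is smooth of relative dimension
$\dim R+\dim R'+2q^2$, the corresponding part of $Y$ has dimension at most
$m_{q,\ell}-(\rk J)^2$. So the open set where $\psi$ is an isomorphism is dense in
$Y$. This set is $(R\times_{\Bun}R')/\C^\times$, which is smooth of dimension
$m_{q,\ell}$ and smooth over $R$. Hence $Y$ is empty or generically reduced of
pure dimension $m_{q,\ell}$, and the open set $Y^\circ$ on which $\psi$ is an
isomorphism and $S$ is a subbundle is dense.

Factoring $s:\OO^n\ra\pi_*L$ through its image shows that $Y^\circ$ maps
bijectively onto the set $Q_d^{q,\ell}$ of pairs whose sections generate a
subsheaf of rank $q$ and degree $\ell$. Removing a base point does not change this
subsheaf. So the pairs in $Q_d^{q,\ell}$ with a base point come from
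$\Sigma\times Q_{d-1}^{q,\ell}$, which has dimension at most $m_{q,\ell}-q+1$ by
the same argument in degree $d-1$. As $q\geq2$, it follows that
$\h^{q,\ell}_{d,k}$ is dense in $Q_d^{q,\ell}$. By (\ref{key}),
\begin{equation}\label{segre}
\nu(\h^{q,\ell}_{d,k})=\int_Y\eta^{m_{q,\ell}}
=\int_{R\times R'}\frac{c(V^1)}{c(V^0)}
=\int_{R\times R'}c\bigl(-R\Gamma(S\otimes F)\bigr).
\end{equation}

We evaluate this by a general integration formula. The method, a comparison of
fixed points on a Quot scheme with those on products of projective spaces, is
that of Bertram, Ciocan-Fontanine and Kim \cite{bck}. Let $B$ be a smooth
projective variety and $E$ a vector bundle on $B\times\CP^1$. Let
$\tau:R(E)\ra B$ be the relative Quot scheme of subsheaves $F\subset E$ of rank
$q$ and any fixed degree $\ell$. Assume it is empty or of the expected dimension
$\dim B+\ip{F,E/F}$. Let $\Phi(F)$ be a polynomial, with coefficients in
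$H^{\rm even}(B)$, in the K\"unneth components of $\ch(F)$ along $\CP^1$. Denote by
$\Phi_b(y)$ its value when $F$ is formally replaced by
$\bigoplus_j\OO(b_j)\otimes\Lambda_j$, where $c_1(\Lambda_j)=-y_j$. For a
$K$-theory class $W$ on $B$, put $\sigma_y(W)=\sum_ic_i(-W)y^{-\rk W-i}$. We claim
that
\begin{equation}\label{abel}
\tau_*\Phi(F)=\frac{\varepsilon}{q!}\sum_{b_1+\cdots+b_q=\ell}\Res\
\Delta(y)^2\,\Phi_b(y)\prod_j\sigma_{y_j}\bigl(R\Gamma E(-b_j)\bigr),
\end{equation}
where $\varepsilon=(-1)^{(q-1)\ell+q(q-1)/2}$ and $\Res$ is the coefficient of
$(y_1\cdots y_q)^{-1}$. Terms with some $b_j$ large vanish, because the
corresponding factor $\sigma_{y_j}$ is then a polynomial.

Suppose first that $B$ is a point and $E=\OO^M$. Then $R(E)$ is smooth, with
tangent space $R\Gamma(F^*)^M-R\Gamma(F^*\otimes F)$ in $K$-theory. We work
equivariantly for the torus which acts on $\C^M$ with weights $-w_1,\ldots,-w_M$
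and on $\CP^1$ with tangent weight $\hbar$ at $0$. An invariant subsheaf of rank
one is a copy of $\OO(-u\cdot0-u'\cdot\infty)$ in the $i$-th summand, where
$u,u'\geq0$. It has degree $b=-u-u'$, and its dual has weights
$$
y=w_i+u\hbar\quad\text{at }0,\qquad y'=w_i-u'\hbar=y+b\hbar\quad\text{at }\infty .
$$
These subsheaves are the fixed points of $P_b=\PP(H^0(\OO(-b))^M)$. The tangent
weights there are $w_i-w_{i'}+t\hbar$, with $-u'\leq t\leq u$ and
$(i',t)\neq(i,0)$. Note that their product is a function of $(i,u)$ times a
function of $(i,u')$.

The fixed points of $R(E)$ are the sums $F_1\oplus\cdots\oplus F_q$ of such
subsheaves with distinct indices $i_1,\ldots,i_q$. If a line bundle of degree
$c\geq1$ has weight $w$ at $0$, its sections have weights
$w,w-\hbar,\ldots,w-c\hbar$, while $H^1$ of its dual has weights
$-w+\hbar,\ldots,-w+(c-1)\hbar$. It follows that
$R\Gamma(F_i^*\otimes F_j)+R\Gamma(F_j^*\otimes F_i)$ has Euler class
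$$
(-1)^{b_i-b_j+1}(y_i-y_j)(y_i'-y_j'),
$$
and this is also true when $b_i=b_j$. The product of these signs over $i<j$ is
$\varepsilon$. So the fixed point formula for $\int_{R(E)}\Phi$ consists of
exactly those terms in the fixed point formula for
\begin{equation}\label{products}
\frac{\varepsilon}{q!}\sum_b\int_{P_{b_1}\times\cdots\times P_{b_q}}
\Delta(y)\,\Delta(y')\,\Phi(F_1\oplus\cdots\oplus F_q)
\end{equation}
in which the indices $i_j$ are distinct.

The other terms cancel. At a fixed point, the K\"unneth components of $\ch(F)$
have equivariant lifts $\sum_je^{-y_j}$ and
$\hbar^{-1}\sum_j(e^{-y_j}-e^{-y_j'})$, so $\Phi$ is symmetric in the $y_j'$
alone. If $i_1=i_2$, say, then exchanging $u_1'$ and $u_2'$ preserves
$\sum b_j$, $\Phi$, $\Delta(y)$ and the product of the tangent weights, but
reverses the sign of $\Delta(y')$. Hence $\int_{R(E)}\Phi$ equals
(\ref{products}). Now set $\hbar=0$. The resulting identity is equivariant for
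$GL(M,\C)$, so it holds for the associated bundles of any vector bundle
$\mathcal{A}$ on $B$. Push forward from $\PP(W)$ sends $f(y)$ to
$\Res f(y)\sigma_y(W)$. We thus obtain (\ref{abel}), with the sum restricted to
$b_j\leq0$, whenever $E=\mathcal{A}$ is pulled back from $B$.

For general $E$ and all large $t$, the dual of Str{\o}mme's resolution \cite{str}
of $E^*(t)$ is an exact sequence
$$
0\ra E(-t)\ra\mathcal{A}\ra\mathcal{A}'(1)\ra0,
$$
where $\mathcal{A}$ and $\mathcal{A}'$ are vector bundles pulled back from $B$.
Twisting $E$ by $\OO(-t)$ leaves $\varepsilon$ unchanged, so take $t=0$ for the
moment. Then $R(E)\subset R(\mathcal{A})$ is the zero scheme of a section of the
vector bundle $R\Gamma(F^*\otimes\mathcal{A}'(1))$. By our assumption on the
dimension, its class is the top Chern class of this bundle. By
Grothendieck-Riemann-Roch this class is a polynomial of the same type as $\Phi$,
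and its value on $\bigoplus\OO(b_j)\otimes\Lambda_j$, for $b_j\leq0$, is
$\prod_j\sigma_{y_j}(-R\Gamma\mathcal{A}'(1-b_j))$. As $\sigma_y$ is
multiplicative, the formula for $\mathcal{A}$ gives the formula for $E$. Undoing
the twist, the sum is restricted to $b_j\leq t$, and for large $t$ this omits no
nonzero term. This proves (\ref{abel}).

The integrand in (\ref{segre}) is a polynomial in the K\"unneth components of
$\ch(S)$ and $\ch(F)$, so we may apply (\ref{abel}) to each factor. For $R$ we take
$E=\OO^n$, with degrees $-a_i$ and variables $x_i$, and the factors $\sigma$ are
$x_i^{-n(a_i+1)}$. For $R'$ we take $B=\Pic^d$ and $E=\pi_*\mathcal{P}$. By
(\ref{picard}) the factors $\sigma$ are $y_j^{pb_j-\chi}e^{\theta/y_j}$, and
$$
\int_{\Pic^d}\prod_je^{\theta/y_j}=(y_1^{-1}+\cdots+y_q^{-1})^g .
$$
The integrand itself becomes $\prod_{i,j}(1-x_i-y_j)^{-(b_j-a_i+1)}$, and the two
signs $\varepsilon$ cancel. Hence (\ref{segre}) equals (\ref{gonal}), and Theorem
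\ref{C} is proved.

As a check, take $k=1$, $q=2$ and $\ell=0$, so that we are measuring the
meromorphic functions which do not factor through $\pi$. For $g=p=d=2$, formula
(\ref{gonal}) gives $-\frac12(1-2+1)=0$, reflecting the uniqueness of the
hyperelliptic pencil. For $g=4$ and $p=d=3$ it gives $-\frac12(1-4+1)=1$, the
contribution of the second trigonal pencil.

\section{Other K\"ahler metrics}
\label{other}

We turn to Theorem \ref{D}. Its hypotheses serve only to ensure that
$\bar Z\setminus Z$ has codimension at least $2$ in $\bar Z$. If $d\geq2g$ or
$d>d_0$, then $\dim Q_{d-1}=N_d-n$, and the codimension is at least $k$ by
(\ref{boundary}). In the Petri general case, $\bar Z$ is the birational image of a
component of the bundle $\PP(\VV^{\oplus n})$ of section \ref{general}, with
$r\geq2$. The series with a base point have codimension at least $r$. Over any
other series, vanishing at a given point of $\Sigma$ imposes $n$ independent
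conditions on $s$, so the tuples with a base point have codimension at least $k$.
This establishes the codimension bound in all cases.

We need three results of complex analysis.
\begin{enumerate}
\item A closed positive $(1,1)$-current on the complement of an analytic subset of
a complex manifold extends by zero to a closed positive current if the subset has
codimension at least $2$ \cite{har}, or if the current has locally finite mass
near the subset \cite{sko}.
\item Let $\alpha$ be the class of a closed positive $(1,1)$-current on a compact
K\"ahler manifold of dimension $m$. Let $\vol(\alpha)$ be the supremum of
$\int T_{ac}^m$ over such currents $T$ in $\alpha$, where $T_{ac}$ is the
absolutely continuous part. Then $\vol(\alpha)$ is finite. If it is positive, then
for each $\epsilon>0$ there is a modification on which $\alpha$ is the sum of the
class of an effective real divisor and a K\"ahler class $\alpha'$ with
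$\alpha'^m\geq\vol(\alpha)-\epsilon$ \cite[Lemma 2.11 and Theorem 1.4]{bou}.
\item Nef classes $\alpha',\eta$ on such a manifold obey the Khovanskii-Teissier
inequality $(\alpha'\cdot\eta^{m-1})^m\geq(\alpha'^m)(\eta^m)^{m-1}$ \cite{dem}.
\end{enumerate}

Let $X$ be the normalization of $\bar Z$, and $U\subset X$ the set of smooth points
lying over $Z$. Then $X\setminus U$ has codimension at least $2$. Choose a
projective resolution $\tilde X\ra X$ which is an isomorphism over $U$. The
K\"ahler form of $\gamma$ pulls back to a smooth closed semipositive form $\omega$
on $U$, and $m!\Vol(Z,\gamma)=\int_U\omega^m$.

We first extend $\omega$ to $\tilde X$. Choose a finite surjective morphism
$f:X\ra\CP^m$. Then $f_*\omega$ is a closed positive current on the complement of
$f(X\setminus U)$. This set has codimension at least $2$, so $f_*\omega$ extends to
$\CP^m$. Pull the extension back to $\tilde X$ by means of local potentials. The
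result is a closed positive current which dominates $\omega$ on a dense Zariski
open set, since away from the branch locus $f_*\omega$ is a sum of semipositive
forms, one from each sheet. Hence $\omega$ has finite mass on $\tilde X$, and
extends by zero to a closed positive current $T$. If $\alpha$ is its class, then
$$
0<\int_U\omega^m\leq\vol(\alpha)<\infty .
$$

The pullback of $\eta$ is nef by (\ref{pos}), and $\eta^m=\nu(Z)$ by (\ref{key}).
With $\alpha'$ as in the second result above, we therefore have
$$
(\alpha\cdot\eta^{m-1})^m\geq(\alpha'\cdot\eta^{m-1})^m
\geq(\vol(\alpha)-\epsilon)\,\nu(Z)^{m-1}.
$$
By (\ref{move}), $m-1$ general divisors $D_{x,H}$ have no common point on
$X\setminus U$. They cut out a smooth compact curve in $U$, of class $\eta^{m-1}$.
By (\ref{move}) again, only finitely many of its points lie over singular points
of $Z$, so it maps birationally onto $C$. As $T$ is smooth near this curve,
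$\alpha\cdot\eta^{m-1}=\Area(C,\gamma)$. Letting $\epsilon\ra0$, we obtain
(\ref{max}). For the $L^2$ metric, (\ref{key}) applied to the components of $C$
gives $\Area(C,\gamma_{L^2})=v\,\nu(Z)$, so equality holds. This proves Theorem
\ref{D}.

Since $C$ is compact, its area depends only on the cohomology class of the
K\"ahler form. So the $L^2$ metric maximizes volume in its class. When
$\Sigma=S^2$, we have $Q_d=\CP^{N_d}$ and $C$ is a projective line. Hence, for all
$d\geq1$ and $k\geq2$, a K\"ahler metric on $\h_{d,k}(S^2)$ which gives such a line
area $\beta$ has volume at most $\beta^{N_d}/N_d!$. For $d=1$ and invariant
metrics, this recovers the finiteness theorem of \cite{spe}.

Neither the condition on $k$ nor the remaining hypothesis of Theorem \ref{D} can
simply be dropped. The space $\h_{d,1}(S^2)$ is the complement of the resultant
hypersurface in $\CP^{2d+1}$. It is therefore affine, and a closed embedding in
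Euclidean space gives it a K\"ahler metric of infinite volume. For an example with
$k\geq2$, take $g=2$ and $d=d_0=3$. Then $\h_{3,k}$ maps onto the complement in
$\Pic^3$ of the theta divisor $\{K(x):x\in\Sigma\}$. This is an affine surface, so
it has a K\"ahler form $\omega'$ of infinite volume. By (\ref{key}) all the fibres
have the same positive $L^2$ volume, so the integral of
$\omega_{L^2}^{N_3-2}\wedge\omega'^2$ diverges. Hence $\omega_{L^2}+\omega'$ is a
K\"ahler form on $\h_{3,k}$ of infinite volume.

\end{document}
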